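\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\rm(\roman{enumi})}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\uD}{\overline{D}}
\newcommand{\bK}{\overline{K}}

\begin{document}

\title[Exact Hausdorff measures of affine Volterra processes]{Singularity and exact Hausdorff measures of affine Volterra processes: the case of non square integrable kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

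\begin{abstract}
Affine Volterra equations whose kernel is not square integrable at the origin describe hyper-rough variance, limits of Hawkes processes, and the occupation time of super-Brownian motion at a point catalyst. For every such kernel that is a nonincreasing potential density, we prove that the solution is singular and equals a deterministic multiple of a Hausdorff measure restricted to a random set. The gauge function is given by one explicit formula in the kernel, and no scaling or regular variation is assumed. We identify the constant for all fractional kernels. At Hurst index zero the gauge is $r\log(1/r)\log\log\log(1/r)$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Square root Volterra equations keep a meaning when the kernel is too singular for a variance process to exist. One then solves for the integrated variance, that is, for a continuous nondecreasing adapted process $X$ and a continuous local martingale $M$, both starting at zero, with
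\begin{equation}\label{eq:X}
X_t=\int_0^t g(s)\,ds+\int_0^tK(t-s)(bX_s+M_s)\,ds,\qquad [M]=\sigma^2X .
\end{equation}
This equation arises from nearly unstable Hawkes processes \cite{JR,Xu}, and its existence and uniqueness theory is developed in \cite{AJ,Xu,Z}. The kernels $K_H(t)=t^{H-1/2}/\Gamma(H+1/2)$ with $-1/2<H\le0$ give the hyper-rough Heston model. For $H=0$, $X$ is also the occupation time at the catalyst of the single point catalytic super-Brownian motion of \cite{DF}, see \cite[Appendix A]{AJ}.

If $K$ is locally square integrable, the random measure $\xi=dX$ has a density \cite[Lemma 2.1]{AJ}. Much less is known otherwise. At the point catalyst, $\xi$ has carrying dimension one \cite{DF} and is nevertheless singular \cite{DFLM,FL}. For $H\le 0$ the process $X$ is not continuously differentiable \cite{JR}. For general kernels, \v{Z}itkovi\'c \cite{Z} recently proved that $\xi$ has no density which is square integrable in $(t,\omega)$. These results leave two questions. Is $\xi$ singular whenever $K\notin L^2_{\rm loc}$? And what is the exact size of the set that carries it? To our knowledge the second question has been open even for the point catalyst.

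We answer both questions for all nonincreasing potential densities $K$, a class which contains the locally integrable completely monotone kernels. Put
\begin{equation}\label{eq:ImN}
I(r)=\int_0^rK,\qquad m(r)=I(r)^2+r\int_r^1K^2,\qquad N(r)=\int_r^1\frac{I(t)K(t)}{m(t)}\,dt,
\end{equation}
and consider for small $r$ the gauge function
\begin{equation}\label{eq:phi}
\phi(r)=m(r)\log N(r).
\end{equation}
We show that $\xi$ is a constant multiple of the Hausdorff measure $\cH^\phi$ on a random Borel set. This is an analogue for \eqref{eq:X} of the theorem of Fristedt and Pruitt \cite{FP} on the range of an arbitrary subordinator.

The origin of \eqref{eq:phi} can be seen informally for $K(t)=t^{-1/2}$, $b=0$ and $\sigma^2=2$. Exponential moments of the average of $\xi$ over an interval of length $r$ are governed by the Riccati Volterra equation
\[
\psi=K*\big(\lambda r^{-1}1_{[0,r]}+\psi^2\big).
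\]
For $t\gg r$ its solution is close to $K(t)\Phi(t)$, where $\Phi(t)=\lambda+\int_0^t\psi^2$. The memory thus reduces to a single state variable, which obeys $\Phi'\approx K^2\Phi^2$ and explodes before time $1$ when $\lambda$ exceeds roughly $1/\log(1/r)$. Near a typical point of $\xi$, an interval of length $r$ therefore has a mass of order $m(r)$, with an exponential tail. Masses at different radii are strongly correlated, and $N(r)\asymp\log\log(1/r)$ counts the effectively independent radii in $[r,1]$. The largest of $N$ independent exponential variables is about $\log N$.

Our results are the following, where $\log_j$ is the $j$ times iterated logarithm.
\begin{itemize}
\item If $K\notin L^2_{\rm loc}$, then $\xi$ is almost surely singular and
\[
\xi=\tfrac{\sigma^2}{2}\,\gamma_K\,\cH^\phi(\,\cdot\cap\Lambda)
\]
for a random Borel set $\Lambda$. The number $\gamma_K$ depends only on $K$ and lies between two positive absolute constants (Theorem \ref{thm:main}).
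\item For critical kernels, including those which vary regularly with index $-1/2$, we have $\gamma_K=1$ (Theorem \ref{thm:critical}). At the point catalyst this gives $\xi=\frac1{4\pi}\cH^h(\,\cdot\cap\Lambda)$ with $h(r)=r\log(1/r)\log_3(1/r)$.
\item For $-1/2<H<0$ the gauge is $r^{1+2H}\log_2(1/r)$, and the constant is determined by the explosion threshold of a fractional Riccati equation (Theorem \ref{thm:fractional}).
\end{itemize}

The closest earlier results concern superprocesses with a self-similar motion. A power times $\log_2(1/r)$ is the exact gauge above the critical dimension \cite{P,DIP}, and the factor $\log(1/r)\log_3(1/r)$ appears for super-Brownian motion in its critical dimensions \cite{LP,LGrange}. From this literature, in particular \cite{DP}, we take the scheme of combining a Palm formula and a zero--one law with the density theorems of \cite{RT}. We also use the description of $\xi$ as the occupation measure of a superprocess over a subordinator, due to \cite{FL} at the catalyst and to \cite{Z} in general. The new ingredients are the function $N$ and Riccati estimates which rest on monotonicity of $K$ in place of scaling. We do not treat drivers with jumps or kernels that are not monotone.

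The article is organized as follows. Section \ref{sec:gauge} studies the gauge. Section \ref{sec:branching} shows that the upper $\phi$-density of $\xi$ is constant, and Section \ref{sec:riccati} contains the Riccati estimates. The main theorem is proved in Section \ref{sec:main}, and Section \ref{sec:concrete} computes the constant for concrete kernels.

\subsection{Notation and conventions}

Functions on $\R_+$ are extended by zero to $(-\infty,0)$, and $*$ denotes convolution. We write $\nu(f)=\int f\,d\nu$, $\theta_a\nu$ for the translate of $\nu$ by $a$, $|J|$ for the length of an interval, and $\|\cdot\|$ for the norm of $L^2(0,1)$. The Hausdorff measure $\cH^\phi(A)$ is the limit as $\delta\downarrow0$ of the infimum of $\sum\phi(|J_i|)$ over covers of $A$ by intervals of length less than $\delta$. Asymptotically equivalent gauges give the same measure. For a Radon measure $\eta$ on $\R$ we set
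\[
\uD\eta(t)=\lim_{\delta\downarrow0}\ \sup\Big\{\frac{\eta(J)}{\phi(|J|)}\ :\ J\ni t\text{ an interval},\ 0<|J|<\delta\Big\}.
\]
Open intervals with rational endpoints suffice here, so $\uD$ is jointly measurable. Constants $c,C$ may change from line to line.

\section{Gauge functions and upper densities}\label{sec:gauge}

\subsection{The gauge of a kernel}

The following conditions are in force for the rest of the article.

\begin{assumption}\label{ass:K}
The kernel $K:(0,\infty)\to\R_+$ has the following properties.
\begin{enumerate}
\item It is nonincreasing and integrable on bounded intervals.
\item It is the potential density of a subordinator $Y$ with $Y_0=0$, possibly killed by being sent to $\infty$. That is, $\E\int_0^\infty f(Y_s)\,ds=\int_0^\infty fK$ for all Borel $f\ge0$, with the convention $f(\infty)=0$.
\item $\int_0^1K^2=\infty$.
\end{enumerate}
\end{assumption}

\begin{remark}\label{rem:K}
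Condition (ii) says that the reciprocal of the Laplace transform of $K$ is a Bernstein function. It holds for every nonzero completely monotone kernel satisfying (i), because the reciprocal of a Stieltjes function is a complete Bernstein function \cite[Chapter 7]{SSV}. It implies $K*\varpi=1$ for a nonnegative measure $\varpi$, the resolvent of the first kind.
\end{remark}

Besides \eqref{eq:ImN} we use $\bK(t)=I(t)/t\ge K(t)$ and, for $0<r\le1$,
\[
V(r)=\frac{m(r)}r,\qquad K_r=\bK(r)1_{[0,r]}+K1_{(r,1]},\qquad w_r(t)=\bK(t\vee r).
\]
Both $K_r$ and $w_r$ are nonincreasing, and $w_r(t)=t^{-1}\int_0^tK_r$ on $(0,1]$. Hardy's inequality and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:hardy}
\|K_r\|^2=V(r),\qquad\|w_r\|^2\le4V(r),\qquad\int_0^1Kw_r=\int_0^1K_rw_r\le2V(r).
\end{equation}

\begin{lemma}\label{lem:gauge}
Let $0<a\le a'\le1$ and $\Delta=N(a)-N(a')$.
\begin{enumerate}
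\item $V$ is nonincreasing with $V(0+)=\infty$, and $m$ is nondecreasing with $m(0+)=0$.
\item $m(a)\le e^{-\Delta}m(a')$ and $\Delta\, V(a')\le2V(a)$.
\item If $\Delta\le1/4$, there is $r\in[a,a']$ such that $m(t)\ge\frac14V(r)(t\vee r)$ for all $t\in[a,a']$.
\item $N(0+)=\infty$. Near zero, $\phi$ is continuous and nondecreasing with $\phi(0+)=0$, and $\phi(r)/r$ increases to $\infty$ as $r\downarrow0$.
\end{enumerate}
\end{lemma}

\begin{proof}
All these functions are locally absolutely continuous, and almost everywhere
\[
V'=-(\bK-K)^2,\qquad m'(r)=2I(r)K(r)-rK(r)^2+\int_r^1K^2\ge I(r)K(r).
\]
Together with Assumption \ref{ass:K}(iii) and $r\int_r^1K^2\le I(r)I(1)$, this proves (i). It also gives $m'/m\ge-N'$, which is the first part of (ii). The second part follows from $\Delta=\int_a^{a'}Kw_a/V$ and \eqref{eq:hardy}.

For $t\in[a,a']$ we have
\begin{align*}
I(t)^2-I(a)^2&=2\int_a^tIK\le2m(t)\big(N(a)-N(t)\big),\\
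t\int_t^{a'}K^2&\le t\int_t^{a'}\bK K\le m(t)\big(N(t)-N(a')\big).
\end{align*}
Hence $m(t)\le m(a)+tV(a')+2\Delta m(t)$, and for $\Delta\le1/4$
\begin{equation}\label{eq:block}
m(t)\le2m(a)+2tV(a').
\end{equation}
Let $r$ be the largest point of $[a,a']$ with $m(r)\le4m(a)$. By \eqref{eq:block}, $V\le4V(a')$ on $(r,a']$. Thus $V(r)\le4V(a')$, which is also true if $r=a'$. Assertion (iii) follows from $m(t)\ge m(a)$ for $t\le r$ and from $V(t)\ge V(a')$ for $t\ge r$.

If $N(0+)$ were finite, we could fix a small $a'$ and let $a\downarrow0$ in \eqref{eq:block}. Then $V$ would be bounded, contrary to (i). Finally, $\phi'\ge IK(\log N-1/N)\ge0$ near zero, $m\le m(1)e^{-N}$ by (ii), and $\phi(r)/r=V(r)\log N(r)$. This proves (iv).
\end{proof}

\subsection{A density theorem}

We need the density theorem of Rogers and Taylor \cite{RT} without loss of constants. We recall the standard argument.

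\begin{lemma}\label{lem:density}
Let $\eta$ be a Radon measure and $0<\gamma<\infty$. Then $\eta(A)=\gamma\cH^\phi(A)$ for every Borel set $A\subset\{\uD\eta=\gamma\}$.
\end{lemma}

\begin{proof}
We may assume that $A$ is bounded. For $\gamma'>\gamma$ let $A_\delta$ consist of those $t\in A$ for which $\eta(J)\le\gamma'\phi(|J|)$ whenever $t\in J$ and $0<|J|<\delta$. Summing over a cover of $A_\delta$ gives $\eta(A_\delta)\le\gamma'\cH^\phi(A)$, and $A_\delta\uparrow A$ as $\delta\downarrow0$.

Now let $0<\gamma'<\gamma$ and let $O\supset A$ be open and bounded. The closed intervals $J\subset O$ with $0<|J|<\delta$ and $\eta(J)>\gamma'\phi(|J|)$ form a fine cover of $A$. By Vitali's covering lemma there are disjoint such intervals $J_i$ with $A\subset\bigcup_{i\le n}J_i\cup\bigcup_{i>n}5J_i$ for every $n$. Since $\phi(5r)\le5\phi(r)$ and $\sum\phi(|J_i|)\le\eta(O)/\gamma'$, letting $n\to\infty$ and then $\delta\downarrow0$ yields $\cH^\phi(A)\le\eta(O)/\gamma'$. Outer regularity completes the proof.
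\end{proof}

\section{The branching structure of affine Volterra processes}\label{sec:branching}

\subsection{The affine transform formula}

Write $Uf(x)=\int_0^\infty K(s)f(x+s)\,ds$. By a test function we mean a bounded Borel function $f\ge0$ on $\R$ with bounded support. We use the following known fact. For every finite measure $\nu$ on $\R$ there is a random Radon measure $\xi^\nu$, with mean density $K*\nu$, such that for all test functions
\begin{equation}\label{eq:laplace}
\E\big[e^{-\xi^\nu(f)}\big]=e^{-\nu(v_f)},\qquad v_f\ge0,\qquad v_f+U(v_f^2)=Uf .
\end{equation}
Indeed, $\xi^\nu$ is the total occupation measure on $\R$ of the superprocess with motion $Y$, branching mechanism $u^2$ and initial state $\nu$. Formula \eqref{eq:laplace} is the monotone limit of the occupation time formula on finite horizons, see \cite{Is}, \cite[Chapter II]{LG} and \cite{Z}.

The function $v_f$ is bounded and vanishes to the right of the support of $f$. By Gronwall's lemma for convolution kernels it is the only such solution, also on any half-line $[x_0,\infty)$. We call $\nu$ the input. By \eqref{eq:laplace}, translating the input translates $\xi^\nu$, and a countable decomposition of the input decomposes $\xi^\nu$ into independent summands.

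\begin{assumption}\label{ass:X}
The pair $(X,M)$ solves \eqref{eq:X} with $b\in\R$, $\sigma>0$ and $g=K*\mu$, where $\mu$ is a nonnegative Radon measure on $\R_+$.
\end{assumption}

By Remark \ref{rem:K} this includes the usual curves $g=g_0+K*\vartheta$ with a constant $g_0\ge0$ and a locally integrable $\vartheta\ge0$. The next statement is a form of the affine transform formula, which is due to \cite{ALP,CT} for square integrable kernels and to \cite{AJ} for integrable ones. We give a proof for our inputs.

\begin{proposition}\label{prop:law}
Let Assumption \ref{ass:X} hold and let $T>0$. There is an equivalent probability measure under which $2\sigma^{-2}dX$ and $\xi^\nu$ have the same law on $[0,T]$, where $\nu=2\sigma^{-2}\mu|_{[0,T]}$.
\end{proposition}

\begin{proof}
We first show that the stochastic exponential $\mathcal E=\mathcal E(\int a\,dM)$ is a martingale on $[0,T]$ for every bounded Borel function $a$. Let $\tau_n$ be the time at which $X$ reaches $n$, and let $\mathbb Q_n$ have density $\mathcal E_{T\wedge\tau_n}$. Under $\mathbb Q_n$ the process $M'=M^{\tau_n}-\sigma^2\int a\,dX^{\tau_n}$ is a local martingale on $[0,T]$ with bracket $\sigma^2X^{\tau_n}$. By \eqref{eq:X},
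\[
X_{t\wedge\tau_n}\le C+\int_0^tK(t-s)\Big(CX_{s\wedge\tau_n}+\sup_{u\le s}|M'_u|\Big)ds,\qquad t\le T.
\]
By Doob's inequality, $x(t)=\E_{\mathbb Q_n}[X_{t\wedge\tau_n}]$ satisfies $x\le C+CK*x$. Thus $x(T)$ is bounded uniformly in $n$, and $\E[\mathcal E_T]\ge\mathbb Q_n(\tau_n>T)\ge1-C/n$, as required.

The choice $a=-b/\sigma^2$, followed by multiplication of \eqref{eq:X} by $2/\sigma^2$, reduces us to $b=0$ and $\sigma^2=2$. For bounded Borel $h$ vanishing outside $[0,T]$ we then have
\[
\int h\,dX=\nu(Uh)+\int_0^TUh\,dM .
\]
For $h=1_{[0,t]}$ this is \eqref{eq:X} after integration by parts, and the general case follows by a monotone class argument. Let $f$ be a test function supported in $[0,T]$ and take $h=(f-v_f^2)1_{[0,T]}$. Then $Uh=v_f$ on $[0,T]$, so that
\[
\exp\Big(-\int f\,dX\Big)=e^{-\nu(v_f)}\,\mathcal E\Big(-\int v_f\,dM\Big)_T.
\]
Taking expectations gives the Laplace functional \eqref{eq:laplace}.
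\end{proof}

\subsection{The view from a typical point}

For $s>0$ let $\eta_s$ be a random measure which, conditionally on $Y$, has the law of $\xi^{\nu_s}$ with
\[
\nu_s=2\int_0^s\delta_{-Y_u}1_{\{Y_u<\infty\}}\,du .
\]

\begin{proposition}\label{prop:zeroone}
There is a constant $\gamma_K\in[0,\infty]$, depending only on $K$, such that
\begin{enumerate}
\item $\uD\eta_s(0)=\gamma_K$ almost surely, for every $s>0$;
\item for every finite $\nu$, almost surely $\uD\xi^\nu(t)=\gamma_K$ for $\xi^\nu$-almost all $t$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $\phi(r)/r\to\infty$, Lebesgue's differentiation theorem shows that every Radon measure $\eta$ satisfies
\begin{equation}\label{eq:lebesgue}
\uD\eta=0\quad\text{Lebesgue almost everywhere.}
\end{equation}
Let $0<s<s'$, and let $\tau$ be an independent uniform variable on $(0,s)$. The input $\nu_{s'}-\nu_s$ is at most $\nu_{\tau+s'}-\nu_\tau$. The latter input generates a copy of $\eta_{s'}$ translated by the independent variable $-Y_\tau$, or the zero measure if $Y_\tau=\infty$. On $\R_+$ the law of $Y_\tau$ is bounded by $s^{-1}K(t)\,dt$. By \eqref{eq:lebesgue}, the measure generated by $\nu_{s'}-\nu_s$ therefore has upper density zero at the origin almost surely.

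Fix $s_0>s_1>\dots$ with limit $0$. Take independent pairs $(\Delta_j,\tilde\eta^j)$ distributed as $(Y_d,\eta_d)$ with $d=s_j-s_{j+1}$. Let $\eta^j$ be the translate of $\tilde\eta^j$ by $-\sum_{i>j}\Delta_i$, or zero if this sum is infinite. Since $Y$ has stationary independent increments, $\sum_{i\ge j}\eta^i$ has the law of $\eta_{s_j}$, and $\uD\eta^j(0)=0$ by the previous paragraph. Hence $\uD(\sum_{i\ge j}\eta^i)(0)$ almost surely does not depend on $j$. By Kolmogorov's zero--one law it is constant. Any two positive times belong to a common sequence $(s_j)$, which proves (i).

For (ii) we use the Palm formula
\begin{equation}\label{eq:palm}
\E\int F(t,\xi^\nu)\,\xi^\nu(dt)=\int\nu(dx)\int_0^\infty\E\big[F(x+Y_s,\xi^\nu+\theta_{x+Y_s}\eta_s);Y_s<\infty\big]ds
\end{equation}
for measurable $F\ge0$, where $\xi^\nu$ is independent of $(Y,\eta_s)$. It suffices to check it for $F(t,\eta)=h(t)e^{-\eta(f)}$ with test functions $f,h$. The quotient $z_\varepsilon=(v_{f+\varepsilon h}-v_f)/\varepsilon$ solves the linear equation $z_\varepsilon+U((v_f+v_{f+\varepsilon h})z_\varepsilon)=Uh$. By uniqueness it is given by the Feynman--Kac formula. In particular $0\le z_\varepsilon\le Uh$, and as $\varepsilon\downarrow0$ it converges to
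\[
z(x)=\int_0^\infty\E\Big[h(x+Y_s)\exp\Big(-2\int_0^sv_f(x+Y_u)\,du\Big)\Big]ds .
\]
Differentiating \eqref{eq:laplace} shows that the left side of \eqref{eq:palm} is $\nu(z)e^{-\nu(v_f)}$. By time reversal of $Y$ on $\{Y_s<\infty\}$ we may replace $Y_u$ by $Y_s-Y_u$ in the exponent. This gives the right side.

Under $\nu(dx)\,ds\,d\PP$ the point $t=x+Y_s$ has density $K*\nu$ on $\R$. By independence and \eqref{eq:lebesgue}, the summand $\xi^\nu$ on the right of \eqref{eq:palm} has upper density zero at $t$. By (i), the other summand has upper density $\gamma_K$ there. Now take $F(t,\eta)=1_{\{\uD\eta(t)\ne\gamma_K\}}$.
\end{proof}

\section{Estimates for Riccati Volterra equations}\label{sec:riccati}

It remains to estimate $\gamma_K$. For $0<r\le1$ let $f_r=r^{-1}1_{[0,r]}$ and define
\[
\psi^r_1=K*f_r,\qquad\psi^r_n=K*\sum_{j=1}^{n-1}\psi^r_j\psi^r_{n-j},\qquad\Psi^r_\lambda=\sum_{n\ge1}\lambda^n\psi^r_n .
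\]
The coefficients $\psi_n^r$ are continuous and nonnegative. For $\lambda\ge0$ the series solves $\Psi=K*(\lambda f_r+\Psi^2)$ with values in $[0,\infty]$, and its partial sums $S_n$ satisfy
\begin{equation}\label{eq:partial}
S_n\le S_{n+1}\le K*(\lambda f_r+S_n^2).
\end{equation}
The same recursion gives the moments of super-Brownian occupation measures, whose critical asymptotics are studied in \cite{LM}.

\begin{lemma}\label{lem:moments}
Let $\nu$ be finite with bounded support, let $a\in\R$, and put $Z=\xi^\nu([a-r,a])/r$. Then for $\lambda\ge0$ and $n\ge1$
\[
\E[e^{\lambda Z}]=\exp\int\Psi^r_\lambda(a-x)\,\nu(dx),\qquad\E[Z^n]\ge n!\int\psi^r_n(a-x)\,\nu(dx).
\]
\end{lemma}

\begin{proof}
Comparison with the Catalan recursion gives $\psi_n^r\le C^n$ on any bounded interval. For small $\lambda>0$, uniqueness in \eqref{eq:laplace} shows that the test function $\lambda f_r(a-\cdot)$ has the solution $-\Psi^r_{-\lambda}(a-\cdot)$ on the support of $\nu$. Differentiating at $\lambda=0+$, we find that $Z$ has all moments and that its cumulants are $n!\int\psi_n^r(a-x)\,\nu(dx)$. These are nonnegative, which gives both assertions.
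\end{proof}

\begin{definition}\label{def:adm}
A number $q>0$ is \emph{admissible} if there is a constant $C$ such that $\Psi^r_{q/V(r)}\le Cw_r/V(r)$ on $[0,1]$ for all sufficiently small $r$.
\end{definition}

If $q$ is admissible and $\lambda=q/V(r)$, then \eqref{eq:hardy} yields, uniformly in small $r$,
\begin{equation}\label{eq:adm}
\int_0^1\Psi^r_\lambda\le I(1)\big(\lambda+\|\Psi^r_\lambda\|^2\big)\le C\lambda,\qquad\int_0^1K\Psi^r_\lambda\le C.
\end{equation}

\begin{proposition}\label{prop:riccati}
The following estimates hold.
\begin{enumerate}
\item $\psi_1^r\le w_r$, and $q=1/16$ is admissible.
\item For $t>r$ we have $\psi_n^r(t)\ge K(t)Q_r(t)^{n-1}$, where $Q_r(t)=\int_r^tK^2$.
\item For $0\le t\le r$ we have $\psi_n^r(t)\ge r^{-1}I(t)\big(I(t)^2/(3r)\big)^{n-1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $h\ge0$ be nonincreasing and constant on $[0,r]$. For $t\ge r$, Chebyshev's integral inequality gives $K*h(t)\le\bK(t)\int_0^th$. For $t\le r$ we have $K*h(t)\le I(r)h(0)=\bK(r)\int_0^rh$. Thus $K*h\le w_r\int_0^1h$ on $[0,1]$. The choices $h=f_r$ and $h=w_r^2$ show that $\psi_1^r\le w_r$ and, on $[0,1]$, that $K*w_r^2\le4V(r)w_r$. For $\lambda=1/(16V(r))$, induction in \eqref{eq:partial} now gives $S_n\le2\lambda w_r$ on $[0,1]$. This proves (i).

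Assertion (ii) holds for $n=1$ since $K(t-s)\ge K(t)$. The same inequality gives inductively
\[
\psi_n^r(t)\ge K(t)\int_r^t(n-1)K^2Q_r^{n-2}=K(t)Q_r(t)^{n-1}.
\]

Assertion (iii) is an equality for $n=1$. Since $I$ is subadditive, for $j\ge1$
\[
K*I^j(t)=\int_0^tI(t-s)\,dI^j(s)\ge\int_0^t\big(I(t)-I(s)\big)\,dI^j(s)=\frac{I(t)^{j+1}}{j+1}.
\]
The induction step follows with $j=2n-2$, because $(n-1)/(2n-1)\ge1/3$ for $n\ge2$.
\end{proof}

\section{The exact Hausdorff measure}\label{sec:main}

We turn these estimates into two criteria, which will be used again in Section \ref{sec:concrete}. A \emph{grid} of mesh $r$ is a partition of $\R$ into half-open intervals of length $r$, called cells. A \emph{block} is an interval contained in $[0,1]$ which is a union of cells. The first criterion controls blocks of all lengths at once, by the covering argument behind the Hardy--Littlewood maximal inequality.

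\begin{proposition}\label{prop:upper}
Let $\nu$ be Lebesgue measure on $[0,1]$, let $q$ be admissible and $0<q'<q$. For a grid of sufficiently small mesh $r$ and for $y>0$, let $B$ be the union of all blocks $J$ with $\xi^\nu(J)>yV(r)|J|$. Then
\[
\E[\xi^\nu(B)]\le Ce^{-q'y},
\]
where $C$ does not depend on the grid or on $y$.
\end{proposition}

\begin{proof}
Write $q'=(1-\varepsilon)q$, $\lambda=q/V(r)$ and $y'=(1-\varepsilon)yV(r)$. Let $rZ_i$ be the masses of the at most $1/r$ cells contained in $[0,1]$. For each block $J$ in the definition of $B$, summation over its cells gives
\[
r\sum(Z_i-y')^+\ge\xi^\nu(J)-y'|J|\ge\varepsilon\,\xi^\nu(J).
\]
A minimal family of these blocks with union $B$ covers each point at most twice. Hence $\xi^\nu(B)\le2\varepsilon^{-1}r\sum_i(Z_i-y')^+$. Moreover,
\[
(Z_i-y')^+\le\lambda^{-1}e^{-\lambda y'}(e^{\lambda Z_i}-1),
\]
and $\E[e^{\lambda Z_i}]-1\le C\lambda$ by Lemma \ref{lem:moments} and \eqref{eq:adm}. Since $\lambda y'=q'y$, the claim follows.
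\end{proof}

\begin{remark}\label{rem:upper}
We shall apply Proposition \ref{prop:upper} as follows. Let $\rho_k\downarrow0$ with $\log N(\rho_k)\sim\log k$, and let $d>0$. Suppose that for every large $k$ there are boundedly many grids, of a common mesh $r_k\to0$, with the following property: each interval $J$ with $\rho_{k+1}\le|J|\le\rho_k$ lies in a union $J'$ of consecutive cells of one of these grids such that
\begin{equation}\label{eq:cover}
V(r_k)|J'|\le d\,m(|J|).
\end{equation}
Then $\gamma_K\le d/q$ for every admissible $q$.

Indeed, let $A>d/q$, and let $B_k$ be the union of the sets $B$ of these grids for $y=(A/d)\log k$. Then $\sum_k\E[\xi^\nu(B_k)]<\infty$, so almost surely $\xi^\nu$-almost every $t\in(0,1)$ belongs to only finitely many $B_k$. Fix such a $t$, and let $J\ni t$ be as above. By \eqref{eq:cover}, $|J'|\to0$, so $J'$ is a block for large $k$. Therefore $\xi^\nu(J)\le A\,m(|J|)\log k$ for large $k$, which gives $\uD\xi^\nu(t)\le A$. Since $\E[\xi^\nu((0,1))]>0$, Proposition \ref{prop:zeroone}(ii) yields $\gamma_K\le A$.
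\end{remark}

\begin{proposition}\label{prop:lower}
Let $q$ be admissible, let $p,\kappa>0$, and let $\mathcal S\subset\mathbb N$ be infinite. Let $r_k\downarrow0$ with $\log N(r_k)\sim\log k$, and let $W_k\subset(0,1]$ be disjoint intervals with $\sup W_k\to0$. Suppose that for all large $k$ there is a Borel function $0\le h_k\le w_{r_k}1_{W_k}$ such that
\[
\int Kh_k\ge\kappa V(r_k),\qquad\psi_n^{r_k}\ge\big(pV(r_k)\big)^{n-1}h_k\quad\text{for all }n\in\mathcal S.
\]
If $0<z_-<1<z_+$ satisfy $z_\pm e^{1-z_\pm}<pq$, then $\gamma_K\ge z_-/(qz_+)$.
\end{proposition}

\begin{proof}
Put $A_k=\int_0^\infty h_k(Y_u)\,du$, so that $\E[A_k]\ge\kappa V(r_k)$. By the Markov property, the monotonicity of $w_{r_k}$ and \eqref{eq:hardy},
\[
\E[A_k^2]=2\iint K(x)h_k(x)K(y)h_k(x+y)\,dy\,dx\le4V(r_k)\,\E[A_k].
\]
The Paley--Zygmund inequality gives $\PP(2A_k\ge\kappa V(r_k))\ge\kappa/16$. Consider the event
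\[
G_k=\Big\{2A_k\ge\kappa V(r_k),\ \int_0^\infty\big(\Psi^{r_k}_{q/V(r_k)}1_{[0,1]}\big)(Y_u)\,du\le R,\ Y_1>\sup W_k\Big\}.
\]
The integral in it has bounded expectation by \eqref{eq:adm}. Also $Y_1>0$ almost surely, since the potential measure has no atom at zero. We can thus fix $R$ such that $\PP(G_k)\ge\kappa/32$ for all large $k$.

Given $Y$, decompose the input $\nu_1$ into its restrictions to the sets $-W_k$ and a remainder. This yields conditionally independent measures $\eta^{(k)}\le\eta_1$. Put
\[
\zeta_k=q\,\eta^{(k)}([-r_k,0])/m(r_k).
\]
On $G_k$ all visits of $Y$ to $W_k$ take place before time $1$. Lemma \ref{lem:moments} therefore gives, on $G_k$ and for $n\in\mathcal S$,
\[
\E[e^{\zeta_k}\mid Y]\le e^{2R},\qquad\E[\zeta_k^n\mid Y]\ge\frac\kappa p\,n!\,(pq)^n\ge\frac\kappa p\Big(\frac{npq}e\Big)^n .
\]
For $x\ge0$ outside $[z_-n,z_+n]$ we have $x^ne^{-x}\le\max_\pm(nz_\pm e^{-z_\pm})^n$, which is $o((npq/e)^n)$. Such values thus contribute a negligible part of the $n$th moment. Hence, on $G_k$,
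\begin{equation}\label{eq:tail}
\PP(\zeta_k\ge z_-n\mid Y)\ge\frac\kappa{2p}\Big(\frac{pq}{ez_+}\Big)^n\ge ne^{-z_+n}
\end{equation}
for all $n\in\mathcal S$ above a deterministic threshold that does not depend on $k$.

Let $\ell_n=\lceil e^{z_+n}\rceil$ and consider the indices $\ell_n<k\le2\ell_n$. With probability at least $\kappa/64$, at least $\kappa\ell_n/64$ of the corresponding events $G_k$ occur. In that case, by \eqref{eq:tail} and conditional independence, one of these indices satisfies $\zeta_k\ge z_-n$ with conditional probability at least $1-e^{-\kappa n/64}$. By Fatou's lemma, with positive probability such an index exists for infinitely many $n\in\mathcal S$. For these indices $\log N(r_k)\sim z_+n$. Hence $\uD\eta_1(0)\ge z_-/(qz_+)$ with positive probability, and Proposition \ref{prop:zeroone}(i) applies.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
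Let Assumptions \ref{ass:K} and \ref{ass:X} hold, let $\xi=dX$, and let $\phi$ be given by \eqref{eq:phi}. Then $1/750\le\gamma_K\le192$, and the following statements hold almost surely.
\begin{enumerate}
\item The measure $\xi$ is carried by the Borel set $\Lambda=\{t>0:\uD\xi(t)=\sigma^2\gamma_K/2\}$.
\item For all Borel sets $A\subset\R_+$,
\[
\xi(A)=\frac{\sigma^2\gamma_K}2\,\cH^\phi(A\cap\Lambda).
\]
\item The measure $\xi$ is singular with respect to Lebesgue measure.
\end{enumerate}
\end{theorem}

\begin{remark}
Together with \cite[Lemma 2.1]{AJ}, assertion (iii) gives a dichotomy under Assumption \ref{ass:K}(i) and (ii). The process $X$ is absolutely continuous if $K\in L^2_{\rm loc}$ and purely singular otherwise. The drift $b$ and the curve $g$ affect neither the gauge nor the constant. The set $\Lambda$ is a carrier of $\xi$ and should not be confused with its closed support.
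\end{remark}

\begin{proof}
For the upper bound choose $\rho_k$ with $N(\rho_k)=k/4$. Let $r_k$ be the point given by Lemma \ref{lem:gauge}(iii) for $[\rho_{k+1},\rho_k]$, and take one grid of mesh $r_k$. The cells meeting an interval $J$ have total length at most $3(|J|\vee r_k)$, so \eqref{eq:cover} holds with $d=12$. Remark \ref{rem:upper} with $q=1/16$ gives $\gamma_K\le192$.

For the lower bound let $L=8$, choose $a_j$ with $N(a_j)=jL$, and set
\begin{equation}\label{eq:windows}
r_k=a_{2k+1},\qquad W_k=(a_{2k+2},a_{2k}].
\end{equation}
Fix $k$ and write $r=r_k$, $W_k=(a,a']$ and $V=V(r)$. By Lemma \ref{lem:gauge}(ii),
\begin{equation}\label{eq:separation}
I(a)^2\le e^{-L}m(r),\qquad\int_{a'}^1K^2\le\frac{2V}L .
\end{equation}

Suppose first that $\int_r^1K^2\ge V/2$, so that $Q_r(a')\ge V/4$. Let $h_k=K$ on $\{t\in(r,a']:Q_r(t)\ge V/8\}$ and $h_k=0$ elsewhere. Then $\int Kh_k\ge V/8$, and $\psi_n^r\ge(V/8)^{n-1}h_k$ by Proposition \ref{prop:riccati}(ii).

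Otherwise $I(r)^2\ge m(r)/2$, so that $I(a)<I(r)/2$. Let $h_k=\bK(r)/2$ on the set $\{t\le r:I(t)\ge I(r)/2\}\subset W_k$ and $h_k=0$ elsewhere. Then $\int Kh_k=I(r)^2/(4r)\ge V/8$, and $\psi_n^r\ge(V/24)^{n-1}h_k$ by Proposition \ref{prop:riccati}(iii).

In both cases $h_k\le w_r$. Proposition \ref{prop:lower} applies with $\mathcal S=\mathbb N$, $q=1/16$, $p=1/24$, $\kappa=1/8$, $z_-=1/1200$ and $z_+=10$. It gives $\gamma_K\ge1/750$.

Assertion (i) now follows from Propositions \ref{prop:law} and \ref{prop:zeroone}, applied on $(0,T)$ for every integer $T$. Lemma \ref{lem:density} gives (ii). By \eqref{eq:lebesgue} the set $\Lambda$ is Lebesgue null, which gives (iii).
\end{proof}

\begin{example}
The gamma subordinator, with Laplace exponent $\log(1+\lambda)$, has a completely monotone potential density with $I(r)\sim1/\log(1/r)$. As $I$ varies slowly, $rK(r)=o(I(r))$ and $m\sim I^2$. Hence $N(r)\sim\log_2(1/r)$, and the exact gauge is $\log_3(1/r)/(\log(1/r))^2$.
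\end{example}

\section{Concrete kernels}\label{sec:concrete}

We finally determine $\gamma_K$ for two classes of kernels, which together contain $K_H$ for all $-1/2<H\le0$. Note that the numbers $z_\pm$ in Proposition \ref{prop:lower} can be taken close to $1$ when $pq$ is close to $1$.

\subsection{Critical kernels and the point catalyst}

We call $K$ \emph{critical} if
\[
I(r)^2=o\Big(r\int_r^1K^2\Big)\qquad\text{as }r\downarrow0 .
\]
By Karamata's theorem this is the case if $K$ varies regularly at zero with index $-1/2$. For a critical kernel $V(r)\sim\int_r^1K^2$. Moreover $V$ varies slowly, because $|rV'/V|\le I^2/m\to0$. Since $V$ is monotone and unbounded, also
\[
\delta(r):=\frac1{V(r)}\sup_{r\le t\le1}\frac{I(t)^2}t\longrightarrow0 .
\]

\begin{proposition}\label{prop:critical}
If $K$ is critical, every $q\in(0,1)$ is admissible.
\end{proposition}

\begin{proof}
We write $V,\delta,w$ for $V(r),\delta(r),w_r$, and put $\lambda=q/V$ and $A=6/(1-q)$. On $[0,1]$ we have
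\begin{equation}\label{eq:delta}
w(t)^2\le\frac{\delta V}{t\vee r},\qquad I(t)w(t)\le\delta V .
\end{equation}
We show by induction that $S_n\le A\lambda w$ on $[0,1]$, provided $\delta$ is below a threshold depending only on $q$. This is clear for $n=1$. Assume it for $S=S_n$, and put $\Phi(t)=\lambda+\int_0^tS^2$.

If $h\ge0$ is nonincreasing, Chebyshev's integral inequality on $[0,r]$ shows that $K*h\le K_r*h$ on $[r,1]$. Using \eqref{eq:partial}, we obtain for $r<t\le1$
\begin{align*}
S(t)&\le K(t)\Phi(t)+\int_0^t\big(K(t-s)-K(t)\big)\big(\lambda f_r+A^2\lambda^2w^2\big)(s)\,ds\\
&\le K(t)\Phi(t)+\lambda\big(e_1(t)+A^2\delta\,e_2(t)\big).
\end{align*}
Here we used \eqref{eq:delta} and $\lambda V\le1$, and we set
\[
e_1=K_r*f_r-K_r,\qquad e_2(t)=\int_0^1\big(K_r((1-u)t)-K_r(t)\big)\frac{du}u .
\]
Both functions are nonnegative on $(r,1]$. Since $(x-y)^2\le x^2-y^2$ for $x\ge y\ge0$, the inequalities of Young and Minkowski give
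\[
\int_r^1e_1^2\le V-\int_r^1K^2\le\delta V,\qquad\|e_2\|\le\int_0^1\Big(\frac{Vu}{1-u}\Big)^{1/2}\frac{du}u=\pi\sqrt V .
\]
As $\Phi\ge\lambda$, we have $\Phi'/\Phi^2\le(K+e_1+A^2\delta e_2)^2$ on $(r,1]$. Also $\Phi(r)\le\lambda(1+A^2\delta)$ by \eqref{eq:delta}. Integration yields, for small $\delta$,
\[
\frac\lambda{\Phi(1)}\ge\frac1{1+A^2\delta}-q\big(1+\sqrt\delta+\pi A^2\delta\big)^2\ge\frac{1-q}2 .
\]
Thus $\Phi(1)\le A\lambda/3$.

For $r<t\le1$ we have $K(t/2)\le2w(t)$ and $w(t/2)\le2w(t)$. Splitting the convolution at $t/2$ gives
\[
K*S^2(t)\le K(t/2)\Phi(1)+I(t)A^2\lambda^2w(t/2)^2\le\big(\tfrac23A+4A^2\delta\big)\lambda w(t).
\]
For $t\le r$, \eqref{eq:delta} gives directly $K*S^2(t)\le A^2\delta\lambda w(t)$. If $4A^2\delta\le1$, it follows that $S_{n+1}\le\lambda w+K*S^2\le A\lambda w$.
\end{proof}

\begin{theorem}\label{thm:critical}
If $K$ is critical, then $\gamma_K=1$ and
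\[
\phi(r)\sim r\Big(\int_r^1K^2\Big)\log\log\Big(\int_r^1K^2\Big).
\]
\end{theorem}

\begin{proof}
We have $N(r)\ge\int_r^1K^2/V\sim\log V(r)$. By Lemma \ref{lem:gauge}(ii), $N$ grows by at most $4$ while $V$ doubles. Hence $\log N\sim\log\log V$, which gives the form of $\phi$.

Let $0<\varepsilon<1/3$. For large $k$ choose $\rho_k$ with $V(\rho_k)=(1+\varepsilon)^k$, and take one grid of mesh $r_k=\rho_{k+2}$. Slow variation implies $r_k/\rho_{k+1}\to0$, so \eqref{eq:cover} holds with $d=(1+\varepsilon)^3$. Remark \ref{rem:upper} and Proposition \ref{prop:critical} yield $\gamma_K\le1$.

Conversely, use the radii and intervals \eqref{eq:windows} with $L=2/\varepsilon$, and the same abbreviations. By \eqref{eq:separation}, $Q_r(a')\ge(1-2\varepsilon)V$ for large $k$. Let $h_k=K$ on $\{t\in(r,a']:Q_r(t)\ge(1-3\varepsilon)V\}$ and $h_k=0$ elsewhere. By Proposition \ref{prop:riccati}(ii), Proposition \ref{prop:lower} applies with $\kappa=\varepsilon$, $p=1-3\varepsilon$ and $q=1-\varepsilon$. Letting $\varepsilon\downarrow0$ gives $\gamma_K\ge1$.
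\end{proof}

\begin{example}
In the normalization of \cite[Appendix A]{AJ}, the occupation time at a point catalyst solves \eqref{eq:X} with $K(t)=(2\pi t)^{-1/2}$, $b=0$ and $\sigma=1$. The curve $g$ is the heat flow of the initial mass, evaluated at the catalyst. By the strong Markov property $g=K*\mu$, where $\mu$ is the distribution of the hitting time of the catalyst for Brownian motion started from that mass. Hence almost surely
\[
X_t=\frac1{4\pi}\,\cH^h(\Lambda\cap[0,t])\quad\text{for all }t\ge0,\qquad h(r)=r\log(1/r)\log_3(1/r).
\]
For the hyper-rough Heston model with $H=0$ the factor is $\sigma^2/(2\pi)$.
\end{example}

\begin{example}
Let $K$ be completely monotone with $K(t)\sim t^{-1/2}(\log(1/t))^{-\beta}$ at zero, as in the log-modulated models of \cite{BHP}. For $\beta>1/2$ the measure $\xi$ has a density. Otherwise $\xi=\frac{\sigma^2}2\cH^\phi(\,\cdot\cap\Lambda)$, where
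\[
\phi(r)\sim\begin{cases}(1-2\beta)^{-1}\,r\,(\log(1/r))^{1-2\beta}\log_3(1/r),&\beta<1/2,\\ r\log_2(1/r)\log_4(1/r),&\beta=1/2.\end{cases}
\]
\end{example}

\subsection{Fractional kernels with negative Hurst index}

Let $K=K_H$ with $-1/2<H<0$, and put $v_H=I(1)^2+\int_1^\infty K^2<\infty$. Then
\[
V(r)\le v_Hr^{2H},\qquad V(r)\sim v_Hr^{2H},\qquad\phi(r)\sim v_Hr^{1+2H}\log_2(1/r).
\]
With $\chi_n=\psi_n^1$ we have the scaling relation
\begin{equation}\label{eq:scaling}
\psi_n^r(t)=r^{H-1/2}\,r^{2H(n-1)}\chi_n(t/r).
\end{equation}
Define the explosion threshold
\[
\lambda_H=\sup\big\{\lambda\ge0:\ \chi=K_H*(\lambda1_{[0,1]}+\chi^2)\text{ has a real solution in }L^2_{\rm loc}(\R_+)\big\}.
\]
By \eqref{eq:partial} every solution dominates $\Psi^1_\lambda$, so a solution exists exactly when $\Psi^1_\lambda\in L^2_{\rm loc}$. Proposition \ref{prop:riccati}(i) and \eqref{eq:scaling} give $\lambda_H\ge1/(16v_H)$, and Proposition \ref{prop:riccati}(ii) gives $\lambda_H<\infty$.

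The next lemma adapts the concave truncation used for semilinear elliptic equations in \cite{BCMR,BC}.

\begin{lemma}\label{lem:truncation}
If $0<\lambda<\lambda'<\lambda_H$, then $\Psi^1_\lambda\le\lambda\chi_1/(1-\lambda/\lambda')$ on $\R_+$.
\end{lemma}

\begin{proof}
Let $R_j\ge0$ be the density of $\int_0^\infty je^{-js}\PP(Y_s\in\cdot)\,ds$ on $\R_+$. It satisfies the resolvent equation $R_j=jK-jK*R_j$, and $R_j*h\to h$ in $L^1_{\rm loc}$ as $j\to\infty$ for every $h\in L^1_{\rm loc}$.

Put $x=\lambda'\chi_1$ and $y=\Psi^1_{\lambda'}$. Then $x=K*h_1$ and $y=K*h_2$, with $h_1=\lambda'f_1$ and $h_2=\lambda'f_1+y^2$. Let $\beta=\lambda'/\lambda-1$ and
\[
u=F(x,y),\qquad F(x,y)=\frac{xy}{x+\beta y}.
\]
The function $F$ is concave and homogeneous of degree one on $(0,\infty)^2$. Denote by $F_1(t),F_2(t)$ its partial derivatives at $(x(t),y(t))$. They are nonnegative and bounded, and
\[
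F_1+F_2\ge F(1,1)=\lambda/\lambda',\qquad F_2y^2=u^2 .
\]
Concavity and homogeneity give $u(s)\le F_1(t)x(s)+F_2(t)y(s)$, with equality for $s=t$. Hence, almost everywhere,
\[
j(u-R_j*u)\ge F_1\cdot(R_j*h_1)+F_2\cdot(R_j*h_2)\ge0 .
\]
In particular $u\ge R_j*u=jK*(u-R_j*u)$. Inserting the last display and letting $j\to\infty$, we obtain
\[
u\ge K*(F_1h_1+F_2h_2)\ge K*(\lambda f_1+u^2).
\]
Induction in \eqref{eq:partial} gives $S_n\le u\le x/\beta$ almost everywhere. As $S_n$ and $x$ are continuous, $S_n\le x/\beta$ everywhere, which is the claim.
\end{proof}

\begin{theorem}\label{thm:fractional}
Let Assumption \ref{ass:X} hold with $K=K_H$ and $-1/2<H<0$. Then almost surely
\[
X_t=\frac{\sigma^2}{2\lambda_H}\,\cH^h(\Lambda\cap[0,t])\quad\text{for all }t\ge0,\qquad h(r)=r^{1+2H}\log_2(1/r).
\]
\end{theorem}

\begin{proof}
By Theorem \ref{thm:main} we have to show that $\gamma_K=1/(v_H\lambda_H)$. Lemma \ref{lem:truncation}, \eqref{eq:scaling} and $\psi_1^r\le w_r$ show that every $q<v_H\lambda_H$ is admissible.

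Let $r_k=(1+\varepsilon)^{-k}$ and $\rho_k=r_{k+1}$. There are grids of mesh $r_k$, their number depending only on $\varepsilon$, such that every interval of length at most $\rho_k$ lies in a single cell of one of them. Since $V$ is nonincreasing, \eqref{eq:cover} holds with $d=(1+\varepsilon)^2$. Hence $\gamma_K\le1/(v_H\lambda_H)$.

Now let $\lambda>\lambda'>\lambda_H$. There is $B\ge1$ such that
\[
\int_0^B(\Psi^1_{\lambda'})^2=\sum_{n\ge2}(\lambda')^nc_n=\infty,\qquad\text{where }c_n=\int_0^B\sum_{j=1}^{n-1}\chi_j\chi_{n-j}.
\]
The set $\mathcal S=\{n\ge2:c_n\ge\lambda^{1-n}\}$ is therefore infinite. For $t>B$ we have $\chi_n(t)\ge c_nK(t)$. By \eqref{eq:scaling},
\[
\psi_n^r(t)\ge\Big(\frac{V(r)}{v_H\lambda}\Big)^{n-1}K(t),\qquad t>Br,\quad n\in\mathcal S.
\]
Take now $r_k=2^{-k}$, $W_k=(Br_k,2Br_k]$ and $h_k=K1_{W_k}$ for large $k$. Then $\int Kh_k$ is a fixed positive multiple of $r_k^{2H}$, so Proposition \ref{prop:lower} applies with $p=1/(v_H\lambda)$. Letting $\lambda\downarrow\lambda_H$ and $q\uparrow v_H\lambda_H$ gives $\gamma_K\ge1/(v_H\lambda_H)$.
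\end{proof}

\end{document}
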